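\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\CF}{\mathrm C_{\mathcal F}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SP}{\mathsf{\#P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title{A dichotomy for counting coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a counting function is $\SP$-hard, must it be hard to decide whether it
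takes the same value on two inputs? In general the answer is no. We prove that
the answer is yes for every function defined by local rules on a finite set
of states. Precisely, for every Holant problem with algebraic complex weights
on any finite domain, either the partition function is computable in
polynomial time, or its coincidence problem lies outside the polynomial
hierarchy unless the hierarchy collapses. This covers all counting constraint
satisfaction problems. Earlier proofs treated one function at a time, using
exact gadgets or instances with a prescribed count. We use neither, and find
the coincidences we need by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orientations}
Take two $4$-regular graphs. Do they have equally many Eulerian orientations?
Counting these orientations is $\SP$-hard \cite{HL}, so we do not expect to
answer by computing both numbers. But equality could be easier than counting.
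An example of Panova shows that this does happen for some $\SP$-complete
functions, see \cite[\S6]{CP}.

Chan and Pak \cite{CP} studied the \emph{coincidence problem}
$\{f(x)=^?f(y)\}$ for a long list of counting functions~$f$. They showed that
it is not in $\PH$, unless $\PH$ collapses, in two situations. In the first,
$\#\mathrm{3SAT}$ has a parsimonious reduction to~$f$. In the second, $f$ is
$\SP$-complete and each of its values is attained on a small input where the
value is easy to certify. Earlier, Curticapean \cite{Cur} had proved that the
coincidence problem for perfect matchings is $\mathsf{C_=P}$-complete, using
gadgets special to matchings.

Each of these methods needs a new construction for each new function. For
Eulerian orientations a parsimonious reduction is impossible, since an
orientation always exists, and we know no way to build a $4$-regular graph
with a prescribed count. Chan and Pak ask what happens for other natural
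functions \cite[\S6]{CP}. We answer this for all functions given by local
rules.

\subsection{Local rules}
A \emph{signature} on the domain $[d]$ is a function
$[d]^k\to\overline{\mathbb Q}$. Fix a finite set $\cF$ of signatures. A
\emph{grid} $\Gamma$ is a graph in which every vertex $v$ carries an ordering
of its edges and a signature $f_v\in\cF$ of arity $\deg(v)$. Graphs may have
loops and multiple edges. The \emph{Holant function} and its coincidence
problem are
\[
Z_\cF(\Gamma):=\sum_{\sigma:E\to[d]}\ \prod_v f_v(\sigma|_{E(v)}),
\qquad
\CF:=\big\{Z_\cF(\Gamma)=^?Z_\cF(\Gamma')\big\}.
\]
We assume no symmetry, no positivity and no auxiliary signatures.

\begin{thm}[main theorem]\label{t:main}
For every finite set $\cF$ of signatures on a finite domain, either
$Z_\cF\in\FP$, and so $\CF\in\mathsf P$, or
\[
\mathsf P^{\SP}\ \subseteq\ (\Sigma^{\mathrm p}_5)^{\CF}.
\]
In the second case $\CF\notin\PH$, unless $\PH=\Sigma^{\mathrm p}_m$ for
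some~$m$.
\end{thm}

In this class, therefore, $\SP$-hardness alone implies that coincidences are
hard. It does not matter how the hardness was proved.

\begin{cor}\label{c:main}
Unless $\PH$ collapses, the coincidence problem is not in $\PH$ for each of
the following functions:
\begin{enumerate}
\item every $\SP$-hard Holant function,
\item every $\SP$-hard counting constraint satisfaction problem with a finite
language and algebraic complex weights, as classified in \cite{CC},
\item the number of homomorphisms to a fixed graph $H$, if some component of
$H$ is neither complete with all loops nor complete bipartite without loops,
\item the number of Eulerian orientations of a $4$-regular graph,
\item the number of proper edge $3$-colorings of a cubic graph.
\end{enumerate}
\end{cor}

The complexity of \emph{computing} $Z_\cF$ was classified only recently, by
Liu, Meng and Wang \cite{LMW} for $d=2$, and by Zhou \cite{Zhou} for all~$d$.
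We use Zhou's theorem, stated below as Theorem~\ref{t:zhou}, and it supplies
the algorithm in the first case of Theorem~\ref{t:main}. Its hardness proof
uses interpolation. That requires the values of $Z_\cF$, and says nothing
about equality tests.

\subsection{The idea}
Suppose we have a few large gadgets, each with two candidate values, and want
to rule out one combination of candidates. Attach the gadgets to a circuit
with $2k$ wires and $n$ layers, each of which pairs the wires in one of $k!$
ways. There are $(k!)^n$ circuits, but for large $n$ only $c^{kn}$ possible
values of $Z_\cF$. For large $k$, two circuits must give a coincidence. Since
$k$ is a constant, this coincidence is an equation on the gadgets which we
can write down.

The work lies in showing that the equation is not an identity. We pass to a
part of the model in which the gadgets are dense in a single orbit of a
reductive group. Reduction modulo a suitable prime then tells all $(k!)^n$
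circuits apart.

\subsection*{Paper structure}
Section~\ref{s:def} contains definitions. In Section~\ref{s:gate} we extract
an invertible gate from a hard Holant problem, and in Section~\ref{s:orbit}
we describe its gadgets. The pigeonhole argument is in
Section~\ref{s:pigeon}. We prove Theorem~\ref{t:main} and
Corollary~\ref{c:main} in Section~\ref{s:proof}, and end with remarks and open
problems in Section~\ref{s:fin}.

\section{Definitions and notation}\label{s:def}

\subsection*{General notation}
Vector spaces are complex, finite-dimensional and Hermitian. The adjoint
$t^*$ of a tensor $t$ is a tensor on the dual spaces. The \emph{marginals} of
$t$ are the partial traces of $tt^*$, and its \emph{supports} are their
images. An operator on $X\ot Y$ is a \emph{product} if it has the form
$a\ot b$. The words \emph{closed} and \emph{dense} refer to the Zariski
topology unless stated otherwise. A tensor is \emph{algebraic} if its entries
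are. We use three standard facts.
\begin{enumerate}
\item[(F1)] A closed subsemigroup of $\GL_n$ is a group. If the eigenvalues of
$M\in\GL_n$ generate a torsion-free group, the closure of its powers is
irreducible. If $M\ge0$, the closure of its powers contains all real powers
$M^z$, taken on the image of~$M$.
\item[(F2)] A connected algebraic subgroup of $\GL_n$ closed under adjoints is
reductive, and its positive definite elements are dense in it.
\item[(F3)] A nonempty semialgebraic set defined over the real algebraic
numbers has an algebraic point.
\end{enumerate}

\subsection*{Diagrams}
A \emph{system} is a connected graph with a space $V_e$ at one end of each
edge $e$, its dual at the other end, and a tensor $x_v$ at each vertex. A
connected grid gives a system, with a separate copy of $\mathbb C^d$ for each
edge. A \emph{diagram} is a network of copies of the $x_v$ and of bare wires,
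in which every contraction pairs some $V_e$ with its dual. A diagram may have
free legs, and we identify it with the tensor it defines. A \emph{bundle} is
a tensor product of spaces $V_e$ and their duals.

For each type of boundary, take the closure of the scalar multiples of all
diagrams. These sets together form the \emph{cone} of the system. The cone is
closed under tensor products and contractions.

The group $\prod_e\GL(V_e)$ acts on the tuples $(x_v)$. The value of a
diagram without legs is constant on each orbit closure. A tuple is
\emph{balanced} if it has minimal norm in its orbit. By Kempf and Ness
\cite{KN}, every orbit closure contains a balanced tuple, unique up to
unitary maps. A tuple is balanced if and only if the marginals at the two
ends of each edge agree. In that case its orbit is closed, and its stabilizer
is closed under adjoints.

\subsection*{Zhou's test}
An operator $\rho\ge0$ on $X\ot Y$ is \emph{matched} if the images of its two
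partial traces have orthogonal decompositions $\bigoplus_iA_i\ot B_i$ and
$\bigoplus_iA_i'\ot C_i$ such that
\[
\rho=\bigoplus_i\,v_iv_i^*\ot\beta_i\ot\gamma_i,
\]
where $v_i\in A_i\ot A_i'$ is invertible as a matrix, and $\beta_i,\gamma_i$
are positive definite on $B_i,C_i$. Note that a positive definite matched
operator is a product.

Given a connected grid, take a balanced tuple $y$ in the orbit closure of its
system. If $y\ne0$, restrict each $V_e$ to the support of $y$ on that edge.
We say that $\cF$ \emph{fails the test} if, for some connected grid, the cone
of $y$ contains a nonzero operator $\rho\ge0$ on a product of two bundles
that is not matched.

\begin{thm}[{\cite[Thm~1.3]{Zhou}}]\label{t:zhou}
If $\cF$ fails the test, then $Z_\cF$ is $\SP$-hard under Turing reductions.
Otherwise $Z_\cF\in\FP$.
\end{thm}

\section{Invertible gates}\label{s:gate}

\subsection{Adjoints}
The following lemma uses the method of parallel copies from
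\cite[\S2.1]{Zhou}.

\begin{lem}\label{l:adj}
The cone of a balanced system $y$ is closed under adjoints.
\end{lem}

\begin{proof}
Fix $r\ge1$. The tensors $y_v^{\ot r}$ form a system on the spaces
$V_e^{\ot r}$, whose diagrams are the $r$th tensor powers of the diagrams
of~$y$. Its marginals agree along the edges, so it is balanced. Its stabilizer
is thus closed under adjoints, and fixes $(y_v^*)^{\ot r}$.

At a closed orbit, diagrams span the tensors fixed by the stabilizer
\cite[Thm~2.1(iii)]{Zhou}. So every form of degree $r$ that vanishes on the
diagrams of $y$ vanishes at $y_v^*$. Hence $y_v^*$ is in the cone, and so is
the adjoint of every diagram.
\end{proof}

\subsection{Ladders}
Let $t\in X\ot Y\ot Y'$. Define
\[
S(t):=\big\{\tr_{Y\ot Y'}\big((1\ot b\ot1)\,tt^*\big):b\in\End Y\big\}
\subseteq\End X,
\]
and define $S'(t)$ in the same way with $b$ acting on $Y'$. Both spaces are
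closed under adjoints and contain the marginal of $t$ on~$X$.

Write $t=\sum_jk_j\ot e_j$, where $(e_j)$ is an orthonormal basis of $Y$ and
$k_j:(Y')^*\to X$. Put $\Theta(c):=\sum_jk_jck_j^*$. Then $S(t)$ is spanned by
the $k_ik_j^*$, and $S'(t)$ is the image of $\Theta$. The map
\[
\Psi':=\Theta\Theta^*:\quad a\ \mapsto\ \sum_{i,j}(k_ik_j^*)\,a\,(k_ik_j^*)^*
\]
is completely positive, and is positive semidefinite as an operator on
$\End X$. Its image is $S'(t)$, and its Kraus operators span $S(t)$.
Exchanging $Y$ and $Y'$ gives a map $\Psi$. We call
$\Lambda:=\Psi\Psi'\Psi$ the \emph{ladder} of~$t$. Its rank equals the rank
of the form $\tr(ab)$ on $S(t)\times S'(t)$.

Split the support of $t$ in $X$ into orthogonal minimal subspaces $X_i$
invariant under $S(t)$ and $S'(t)$. The components $t_i$ of $t$ in
$X_i\ot Y\ot Y'$ are its \emph{blocks}. Invariance says that
$\tr_{Y'}(t_it_j^*)$ and $\tr_Y(t_it_j^*)$ vanish for $i\ne j$. So the blocks
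have orthogonal supports in all three factors, and $S$, $S'$ and $\Lambda$
are direct sums over the blocks. Each block contributes at least one to the
rank of $\Lambda$. We call $t$ \emph{simple} if each contributes exactly one.

\begin{lem}\label{l:ladder}
\textup{(a)} The simple tensors form a closed set in the Euclidean topology.

\textup{(b)} Let $n=(\dim X)^2$. The Choi matrix of $\Lambda^n$ is a direct
sum of positive definite operators on the spaces $X_i\ot X_i^*$, extended by
zero to $X\ot X^*$. If $t$ is not simple, one of these operators is not a
product.
\end{lem}

\begin{proof}
(a) Take a convergent sequence of simple tensors, and pass to a subsequence
along which the blocks converge. The limit is a sum of tensors with
orthogonal supports and ladders of rank at most one. Each nonzero summand is
then a single block, so the limit is simple.

(b) We may assume there is one block, with marginal $\sigma>0$ on $X$. The
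Kraus operators of $\Lambda$ span $L:=S'SS'$. The algebra generated by $L$
contains $\sigma^3$, hence $\sigma^{\pm1}$, and hence $S$ and $S'$. So it acts
irreducibly. By the Perron--Frobenius theorem for positive maps \cite{EH}, the
top eigenvalue of $\Lambda$ is simple and has a positive definite
eigenvector. The normalized powers of $\Lambda$ converge to the projection on
this eigenvector, whose Choi matrix is positive definite. Thus $L^j=\End X$
for large~$j$.

If $\dim L^{j+1}=\dim L^j$, then $L^{j+1}=\sigma^3L^j$, and the dimension
never grows again (cf.\ \cite{SPWC}). Hence $L^n=\End X$, which means that
the Choi matrix of $\Lambda^n$ is positive definite. It is a product exactly
when $\Lambda^n$, or equivalently $\Lambda$, has rank one.
\end{proof}

\begin{lem}\label{l:matched}
Suppose that, in the cone of a balanced system, every tensor on three bundles
is simple. Then every nonzero $\rho\ge0$ on two bundles $X\ot Y$ in the cone
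is matched.
\end{lem}

\begin{proof}
View $t:=\rho^{1/2}$ as a tensor with $Y'=(X\ot Y)^*$, so that $\rho$ is its
marginal on $X\ot Y$. Let $\sigma$ be its marginal on $X$, and replace $X$ by
the image of $\sigma$. For real $z$, the tensor $t(z):=\sigma^{(z-1)/2}t$ is
in the cone, by Lemma~\ref{l:adj} and (F1).

\smallskip\noindent\emph{Step 1: the tensor $t(0)$.}
Its spaces $S,S'$ contain the identity. Let $\cB,\cB'$ be the algebras they
generate. Replace the maps $k_j$ by all alternating products
$k_{j_1}k_{j_2}^*\cdots k_{j_{2r+1}}$. This gives a tensor in the cone for
which $S$ becomes $S^{2r+1}$ and $\Theta$ becomes $(\Theta\Theta^*)^r\Theta$.
For large $r$, the pair $(S,S')$ thus becomes $(\cB,S')$. Repeating this on
the other side gives the pair $(\cB,\cB')$, with the same subspaces~$X_i$.

This last tensor is simple. So on each $X_i$ we have
$\tr(ab)\tr(1)=\tr(a)\tr(b)$ for $a\in\cB$ and $b\in\cB'$. Taking $b=a^*$
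shows that $\cB\cap\cB'$ consists of scalars on~$X_i$.

We work on one $X_i$. The nonzero operator $\Psi'(1)$ lies in $\cB\cap S'$,
so it is a scalar. If $a$ commutes with $\cB$, then $\Psi'(a)=a\Psi'(1)$, so
$a\in S'$. In particular the center of $\cB$ is trivial. Hence $X_i=A\ot B$
with $\cB=\End A\ot1$ and $S'\supseteq1\ot\End B$. Since $\cB\cap\cB'$ is
trivial, $\cB'=S'=1\ot\End B$. By symmetry, $S=\End A\ot1$.

The formula for $S'$ says that the marginal of the block on $X_i\ot Y'$ is
$1_A$ times an operator on $B\ot Y'$. By uniqueness of purification, the
support in $Y$ factors as $A'\ot C$, and a maximally entangled vector
$v\in A\ot A'$ splits off the block. The formula for $S$ now says that the
marginal on $X_i\ot Y$ is $vv^*\ot1_B\ot\gamma$.

\smallskip\noindent\emph{Step 2: the operator $\sigma$.}
As $t=\sigma^{1/2}t(0)$, it remains to show that $\sigma$ preserves each
$X_i$ and is a product on $A\ot B$. Let $P_1,\dots,P_s$ be the projections
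on the $X_i$. For $t(z)$, the intersection of the spaces $S$ and $S'$ is
spanned by the operators $\sigma^{z/2}P_i\sigma^{z/2}$. The trace form is
nondegenerate on it. Since $t(z)$ is simple, it has at least $s$ blocks.

The marginals of these blocks lie in the intersection. So their images are
sums of spaces $\sigma^{z/2}X_i$, and they are nonzero and pairwise
orthogonal. They are therefore exactly the $s$ spaces $\sigma^{z/2}X_i$.
Orthogonality for $z=1$ shows that $\sigma$ preserves each~$X_i$.

On $X_i=A\ot B$, the form
$f_z(a,b):=\tr\big(\sigma^z(a\ot1)\sigma^z(1\ot b)\big)$ has rank one. Thus
$f_z(a,b)f_z(1,1)=f_z(a,1)f_z(1,b)$. For traceless $a,b$, the derivative at
$z=0$ gives $\tr\big((a\ot b)\log\sigma\big)=0$. So
$\log\sigma=h\ot1+1\ot h'$, and $\sigma$ is a product.
\end{proof}

\subsection{The gate and its fingerprints}
An operator $A$ on $W\ot W'$ is a system with one vertex and two loops. We
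write $z(N)$ for the value of a diagram $N$ of $A$ without legs. The
\emph{size} of a diagram is its total number of vertices and wires.

\begin{prop}\label{p:gate}
Suppose $\cF$ fails the test. Then there is a balanced algebraic operator $A$
on some $W\ot W'$ with the following properties.

\textup{(a)} Let $G$ be the identity component of the group of invertible
operators on $W\ot W'$ in the cone of~$A$. Then some element of $G$ is not a
product.

\textup{(b)} Each diagram $N$ of $A$ without legs has a \emph{fingerprint}
$\varphi(N)$ which determines $z(N)$. Equality of fingerprints is decidable in
$\mathsf P^{\CF}$. For some constant $c$, diagrams of size at most $M\ge1$
have at most $c^M$ fingerprints.
\end{prop}

\begin{proof}
Let $y$ be a balanced tuple for which the test fails. By (F3) we may take its
entries in a number field. By Lemma~\ref{l:matched}, its cone contains a
tensor in some $X\ot Y\ot Y'$ that is not simple. Let $\cK$ be an irreducible
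component of the cone through this tensor. By Lemma~\ref{l:adj}, the set
$\cK^*$ of adjoints is a component for the dual boundary. We must pass from
the cone to an actual diagram.

For an operator $B$ on $W\ot W'$, define $\Phi_B:\End W\to\End W'$ by
$\Phi_B(a):=\tr_W((a\ot1)B)$. Put
\begin{equation}\label{eq:link}
D_B:=\Phi_B^{\mathsf T}\Phi_B,\qquad\Delta(B):=(\tr D_B)^2-\tr(D_B^2),
\end{equation}
where the transpose is taken for the trace forms. The polynomial $\Delta$ is
invariant under $\GL(W)\times\GL(W')$. It vanishes on products, and is
positive on all other Hermitian operators.

Diagrams of $y$ that are operators on $X\ot X^*$ have their eigenvalues in
number fields of bounded degree. Let $q$ be a common multiple of the orders of
the roots of unity in such fields. Call an operator $B$ on $X\ot X^*$
\emph{good} if there are decompositions $X=W\oplus W_0$ and
$X^*=W'\oplus W_0'$, not necessarily orthogonal, such that
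\[
B=B_1+B_0,\qquad B_1\in\End(W\ot W'),\qquad B_0\in\End(W_0\ot W_0'),
\]
both extended by zero, and $\det(B_1)\,\Delta(B_1^q)\ne0$. By Chevalley's
theorem, good operators form a constructible set. This set is invariant under
nonzero scalars.

The Choi matrix in Lemma~\ref{l:ladder}(b) is a fixed network $J(t,t^*)$ in
copies of $t$ and $t^*$. By Lemma~\ref{l:ladder}, it is good for all $t$ in a
nonempty Euclidean open subset of $\cK$. The pairs $(t,t^*)$ from such a
subset are Zariski dense in $\cK\times\cK^*$. So $J(t,t')$ is good on a
nonempty Zariski open subset of this component. In particular, $B:=J(t,t')$ is
good for some diagrams $t,t'$ of~$y$. Choose its decomposition to be
algebraic, and let $A$ be a balanced algebraic point in the orbit closure
of~$B_1$.

(a) The operator $A$ has the same eigenvalues as $B_1$, so it is invertible.
The eigenvalues of $A^q$ generate a torsion-free group, so $A^q\in G$ by (F1).
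Since $\Delta(A^q)=\Delta(B_1^q)\ne0$, it is not a product.

(b) Let $N$ be connected, with at least one vertex. Put $B$ in place of $A$
and cut one wire of type $X$. All degrees are even, so the diagram stays
connected. We get an operator $Q(N)$ on $X$ which preserves $W$ and $W_0$,
and whose trace on $W$ is $z(N)$. The identity and the operators $Q(N)$, over
all $N$ and all cuts, span an algebra. Fix a basis $Q_1,\dots,Q_r$ from among
them.

Suppose $\tr(Q(N)Q_i)=\tr(Q(N')Q_i)$ for all $i$. Then all positive powers of
$Q(N)-Q(N')$ have trace zero. The difference is nilpotent, so its trace on
$W$ is zero, and $z(N)=z(N')$.

Each $\tr(Q(N)Q_i)$ is a diagram of $y$ without legs. Remove its bare circles
and replace $y$ by the original signatures. We get a grid $\Gamma_i$ of size
linear in that of $N$. The trace equals $Z_\cF(\Gamma_i)$ times the
dimensions of the circles. Let $\varphi(N)$ consist of the numbers
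$Z_\cF(\Gamma_i)$ and the numbers of circles of each type. For general $N$,
list these data over the components, and record the bare circles of~$N$.

The oracle $\CF$ compares fingerprints. On grids of size $O(M)$, the values
of $Z_\cF$ lie in a fixed number field, have a common denominator $2^{O(M)}$,
and have all conjugates bounded by $2^{O(M)}$. There are $2^{O(M)}$ such
numbers, and at most $2^M$ lists of component sizes. The bound follows.
\end{proof}

\section{Gadgets}\label{s:orbit}

From now on $\cF$ fails the test, and $A$ and $G$ are as in
Proposition~\ref{p:gate}. Diagrams and the cone are those of~$A$.

\subsection{A new wire}
The bundle $\End W=W\ot W^*$ is self-dual under the trace form. Let $r\ge2$
be the largest rank of $\Phi_g$ for $g\in G$. By (F2) and (F3), it is attained
at a positive definite algebraic $g_0$. The operator $D_0:=D_{g_0}$ from
\eqref{eq:link} is positive semidefinite of rank $r$. It sends every nonzero
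matrix $a\ge0$ to a positive definite one. By the Perron--Frobenius theorem,
its top eigenvalue is simple, with a positive definite eigenvector
$\Om\in\End W$. Normalize so that $D_0\Om=\Om$ and $\tr\Om^2=1$.

Let $U$ be the image of $D_0$, and let $\Pi$ be the orthogonal projection on
$U$. Fix an algebraic orthonormal basis of $U$ made of Hermitian matrices. In
this basis the trace form is the standard bilinear form $\ip\cdot\cdot$, and
the adjoint of a tensor is its complex conjugate. We use this form to read
tensors on $U$ as vectors, covectors or operators.

Since $G$ is open in the cone, there is a diagram $g\in G$ such that
$\Pi D_g\Pi$ is invertible on $U$. As $D_g$ has rank at most $r$, it factors
as
\[
D_g=\beta\alpha,\qquad\alpha:=\Pi D_g,\qquad
\beta:=D_g\Pi\,(\Pi D_g\Pi)^{-1}.
\]
A \emph{gadget} with $i$ inputs and $j$ outputs is a tensor
$\alpha^{\ot j}f\beta^{\ot i}:U^{\ot i}\to U^{\ot j}$, where
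$f:(\End W)^{\ot i}\to(\End W)^{\ot j}$ is a diagram. It is presented by~$f$.
Joining an output to an input inserts the diagram $D_g$. So a network of
gadgets is again a gadget, of proportional size, and if it has no legs it has
a fingerprint. All gadgets have entries in one number field~$K$.

Gadgets lie in the cone, by (F1). Their scalar multiples are dense among the
tensors on $U$ in the cone, since $\alpha|_U$ and $\Pi\beta$ have inverses in
the cone. Let $\cO_n$ be the closure of the set of all $x\in U^{\ot n}$ in the
cone with $\ip{\Om^{\ot n}}x\ne0$.

\begin{prop}\label{p:orbit}
The sets $\cO_n$ have the following properties.
\begin{enumerate}
\item[(a)] They are irreducible, and are closed under tensor products,
contractions, permutations of legs and conjugation. We have $\Om\in\cO_1$ and
$1_U\in\cO_2$.
\item[(b)] For every choice of inputs and outputs, the scalar multiples of the
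gadgets in $\cO_n$ are dense in $\cO_n$.
\item[(c)] The invertible operators on $U^{\ot n}$ in $\cO_{2n}$ form a
connected reductive group~$G_n$.
\item[(d)] The span $V_n$ of $\cO_n$ is an irreducible $G_n$-module, and
$\cO_n\setminus0$ is the orbit of a highest weight vector.
\item[(e)] There is $\mu:U\ot U\to U$ in $\cO_3$ with
$\mu(\Om,x)=\mu(x,\Om)=x$.
\end{enumerate}
\end{prop}

\begin{proof}
The cone contains $\Om\Om^{\mathsf T}=\lim D_0^j$. Applying this operator to
$1_W$ shows that the cone contains $\Om$. Matrix multiplication is a diagram
of bare wires. The operators $Lx:=\Pi(\Om x)$ and $L'x:=\Pi(x\Om)$ are
positive definite on $U$, and $L\Om=L'\Om$. So
\[
\mu(x,x'):=L^{-1}\Pi\big((L'^{-1}Lx)\,x'\big)
\]
satisfies~(e).

For the moment, define $G_n$ as the identity component of the group of
invertible operators on $U^{\ot n}$ in the cone. It is reductive by
Lemma~\ref{l:adj} and (F2). The closure $\mathcal T$ of the powers of
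$D_0|_U$ is irreducible, and contains $1_U$ and $\Om\Om^{\mathsf T}$. So the
closure of $G_n$ contains the rank one projection
$P:=(\Om\Om^{\mathsf T})^{\ot n}$.

Split $U^{\ot n}$ into irreducible $G_n$-modules. The projection $P$ preserves
each of them, so $\Om^{\ot n}$ lies in one of them, say $V_n$. The highest
weight orbit spans $V_n$, and its union with $0$ is closed. This union is
therefore preserved by $P$, and is not killed by~$P$. Hence the orbit
contains~$\Om^{\ot n}$.

Now let $x$ be in the cone, with $\ip{\Om^{\ot n}}x=1$. Write
$L_x:=\mu^{\ot n}(x,\cdot)$. The operators $L_{\tau^{\ot n}x}$, for
$\tau\in\mathcal T$, form an irreducible subset of the cone. For
$\tau=\Om\Om^{\mathsf T}$ we get the identity. So this subset lies in the
closure of $G_n$. In particular, $x=L_x\Om^{\ot n}$ lies in the highest weight
orbit. Conversely, this orbit is an irreducible subset of the cone through
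$\Om^{\ot n}$. This proves (d), and the irreducibility of~$\cO_n$.

Any irreducible subset of the cone on which $\ip{\Om^{\ot n}}\cdot$ does not
vanish identically lies in $\cO_n$. This gives the rest of (a), and also
$G_n\subseteq\cO_{2n}$. The invertible part of $\cO_{2n}$ is irreducible and
contains the identity, so it equals $G_n$. This gives~(c). Finally, $\cO_n$
is the closure of an open subset of the tensors on $U$ in the cone, which
gives~(b).
\end{proof}

Note that $G_n$ contains all permutations of the $n$ wires. Note also that
Proposition~\ref{p:orbit} remains true when we group the legs in fours and
replace $U$ by $U^{\ot4}$. The rest of this section and Section~\ref{s:pigeon}
use only this proposition and fingerprints, so they apply to $U^{\ot4}$ too.

\subsection{Gadgets modulo a prime}
We need the following theorem of Nori \cite[Thm~5.1]{Nori}. Let $H$ be a
finitely generated subgroup of $\GL_n(\mathbb Q)$, with closure $\mathbf H$.
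Then for every large prime $p$, the reduction of $H$ modulo $p$ contains all
elements of order $p$ in $\mathbf H(\mathbb F_p)$.

Call a semigroup of gadgets in $G_n$ \emph{rich} if its scalar multiples are
dense in $G_n$. Since the entries lie in $K$, every rich semigroup has a
finitely generated rich subsemigroup, see e.g.\ \cite[Lemma~2.4]{Zhou}.

Let $H$ be rich and finitely generated. For all but finitely many prime ideals
$\mathfrak p$, its reduction modulo $\mathfrak p$ is a finite group. Then
\begin{equation}\label{eq:cong}
H(\mathfrak p):=\{h\in H:h\equiv1\bmod\mathfrak p\}\quad\text{is rich.}
\end{equation}
Indeed, $H$ is covered by finitely many translates of $H(\mathfrak p)$, and
$G_n$ is irreducible.

\begin{lem}\label{l:reset}
Let $K'$ be a sufficiently large number field. For infinitely many primes
$\mathfrak p$ of $K'$, there is a scalar multiple $D\in G_1$ of a gadget with
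$D\equiv\Om\Om^{\mathsf T}\bmod\mathfrak p$.
\end{lem}

\begin{proof}
Fix a nonzero gadget $D_1\in\cO_2$ with one input and one output. Gadgets in
$G_2$, with a suitable choice of inputs and outputs, act on such gadgets. Let
$H$ be a finitely generated rich semigroup of them. Its closure in $G_2$
contains the derived group of $G_2$, which is generated by unipotents. The
center of $G_2$ acts on $V_2$ by scalars. So by Proposition~\ref{p:orbit}(d),
there are algebraic unipotents $u_i$ in this closure with
\[
u_1\cdots u_j\cdot D_1=\kappa\,\Om\Om^{\mathsf T},\qquad\kappa\ne0.
\]

Restrict scalars from $K$ to $\mathbb Q$, and let $\mathbf H$ be the closure
of the resulting semigroup. Over $\overline{\mathbb Q}$, the group $\mathbf H$
maps onto the closure of $H$, so each $u_i$ lifts to an algebraic unipotent
of $\mathbf H$. Let $K'$ contain all the numbers involved. Let $\mathfrak p$
lie over a large prime $p$ that splits completely in $K'$.

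The lifts reduce to elements of $\mathbf H(\mathbb F_p)$ of order $1$ or $p$.
The reduction of $H$ is already a group. By Nori's theorem, some $h\in H$ is
congruent to $u_1\cdots u_j$ modulo $\mathfrak p$. The $G_2$-orbit of
$h\cdot D_1$ contains $1_U$. So by \eqref{eq:cong} there is
$h'\in H(\mathfrak p)$ for which $D:=\kappa^{-1}h'h\cdot D_1$ is invertible.
\end{proof}

\section{Finding coincidences}\label{s:pigeon}

\subsection{Many circuits}
Let $R$ be a simple factor of the reductive group $G_1$. Let $R_n$ be the
closed normal subgroup of $G_n$ generated by $R$ acting on the first wire. It
is a product of simple factors of $G_n$, and it contains $R_2$ acting on any
two wires.

We have $V_n=V'\ot V''$, where $R_n$ acts irreducibly on $V'$ and trivially on
$V''$, and every element of $G_n$ acts as a product. The rank one limit
$(\Om\Om^{\mathsf T})^{\ot n}$ then acts as a product too. So $\Om^{\ot n}$ is
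decomposable, both as a vector and as a covector on $V_n$. By transitivity,
so is every $x\in\cO_n\setminus0$. For $x=x'\ot x''$, let $[x]_R$ denote the
line of $x'$. The group $G_n$ acts on these lines. Since $V'$ is irreducible,
we have the following.
\begin{enumerate}
\item[$(*)$] Fix $\xi\in\cO_n$. For $x\in\cO_n$ with $\ip\xi x\ne0$, the line
$[x]_R$ and the function $h\mapsto\ip\xi{hx}/\ip\xi x$ on $R_n$ determine each
other.
\end{enumerate}

Given gadgets $s\in\cO_1$, $D\in G_1$, $E\in G_2$ and a permutation $\pi$ of
$[k]$, define the \emph{layer} $M_\pi\in G_{2k}$ as follows. First apply $D$ to
every wire. Then apply $E$ to each pair of wires $(i,k+\pi(i))$. For a word
$\omega=(\pi_1,\dots,\pi_n)$, put
\[
x_\omega:=M_{\pi_n}\cdots M_{\pi_1}\,s^{\ot2k}.
\]
The next lemma is a ping-pong argument in the sense of Tits \cite{Tits}. Its
point is that the gadgets do not depend on~$k$.

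\begin{lem}\label{l:free}
There are gadgets $s,D,E$ such that for all $k,n\ge1$ and every simple factor
$R$ of $G_1$, the $(k!)^n$ lines $[x_\omega]_R$ are distinct.
\end{lem}

\begin{proof}
Scalar factors do not matter, so we rescale freely. Choose $s$ with
$\ip\Om s=1$. Choose $E$ so that $\psi:=E\,\Om^{\ot2}$ is invertible as a
matrix and $\ip{\Om^{\ot2}}\psi=1$. This is possible by density, since the
orbit of $\Om^{\ot2}$ contains $1_U$. Let $\psi_1,\psi_2\in\cO_1$ be obtained
from $\psi$ by contracting its second, respectively first, leg with~$\Om$.

We claim that $[\psi]_R\ne[\psi_1\ot\psi_2]_R$. As $\psi_1$ is a highest
weight vector, it is fixed by some unipotent $u\ne1$ in $R$. If the two lines
were equal, $u\ot1$ would fix the line of $\psi$. Since $\psi$ is invertible,
$u$ would be a scalar, a contradiction. So by $(*)$ there is an algebraic
$h_R\in R_2$ for which the numbers
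\[
a_R:=\ip{\Om^{\ot2}}{h_R\psi},\qquad
b_R:=\ip{\Om^{\ot2}}{h_R(\psi_1\ot\psi_2)}
\]
are different. There are finitely many $R$. Choose $\mathfrak p$ and $D$ by
Lemma~\ref{l:reset}, so that $\Om,s,E$ and all $h_R$ are integral at
$\mathfrak p$, and $a_R\not\equiv b_R$ for all~$R$.

By induction on $n$, the vector $x_\omega$ is congruent modulo $\mathfrak p$
to the tensor product of copies of $\psi$ on the pairs $(i,k+\pi_n(i))$. Let
$h_R$ act on the wires $(i,k+j)$. Then
\[
\frac{\ip{\Om^{\ot2k}}{h_Rx_\omega}}{\ip{\Om^{\ot2k}}{x_\omega}}\ \equiv\
\begin{cases}a_R&\text{if }j=\pi_n(i),\\b_R&\text{otherwise.}\end{cases}
\]
By $(*)$, the line $[x_\omega]_R$ determines $\pi_n$. Applying
$M_{\pi_n}^{-1}$ to this line and continuing, we recover~$\omega$.
\end{proof}

\subsection{Few values}
A \emph{question} consists of a gadget $u\in\cO_1\setminus0$ whose leg is an
output, and two linearly independent vectors $v^0,v^1\in\cO_1$ over $K$. It is
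promised that one of them is proportional to $u$. The index of that vector is
the \emph{answer}.

\begin{prop}\label{p:exclude}
There are a constant $\ell$ and a polynomial time algorithm with an
$\NP^{\CF}$ oracle which, given $\ell$ questions, outputs a vector in
$\{0,1\}^\ell$ different from the vector of answers.
\end{prop}

\begin{proof}
Fix $s,D,E$ from Lemma~\ref{l:free}. A layer has size at most $c_1k$, where
$c_1$ does not depend on $k$. With $c$ from Proposition~\ref{p:gate}(b), fix
$k$ such that
\begin{equation}\label{eq:k}
k!\ \ge\ 2\,c^{\,c_1k}.
\end{equation}
Put $\ell:=(\dim U)^{2k}$. By density, there are finite sets of gadgets
$\Sigma\subset G_{2k}$ and $\Sigma'\subset\cO_3$ with this property: a form of
degree at most $2\ell+2$ that vanishes on $\Sigma$ vanishes on $G_{2k}$, and
likewise for $\Sigma'$ and $\cO_3$. The gadgets $T\in\Sigma'$ have two inputs
and one output, and we write $T(v):=T(v,\cdot)$. Let the questions be
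$(u_i,v_i^0,v_i^1)$, of total size~$m$.

\smallskip\noindent\emph{Step 1: turning a question into two operators.}
For each $i$ there is $T_i\in\Sigma'$ such that $T_i(v_i^0)$ and $T_i(v_i^1)$
are invertible and send $\Om$ to independent vectors. Indeed, each of these
three conditions holds for some $\mu(h\,\cdot\,,\cdot)$ with $h\in G_1$. As
$\cO_3$ is irreducible, a product of two determinants and a $2\times2$ minor
is nonzero on $\cO_3$, and hence on~$\Sigma'$.

The element $y_i:=T_i(v_i^1)\,T_i(v_i^0)^{-1}\in G_1$ is not scalar on $V_1$,
so it is not central. The closed normal subgroup it generates therefore
contains a simple factor of~$G_1$.

\smallskip\noindent\emph{Step 2: an invariant space of covectors.}
Fix a gadget $\xi_0\in\cO_{2k}\setminus0$ with inputs only. For
$g_1,\dots,g_j\in\Sigma$ and $\varepsilon\in\{0,1\}^\ell$, define the covector
\[
\xi_j(\varepsilon):=\xi_0\,g_1T_1(v_1^{\varepsilon_1})\cdots
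g_jT_j(v_j^{\varepsilon_j}),
\]
where each $T_i(\cdot)$ acts on the first wire. Let $L_j$ be the span of the
$\xi_j(\varepsilon)$. Choose $g_1,g_2,\dots$ so that $\dim L_j$ increases at
each step, for as long as possible. This stops at some $j<\ell$. Then
\[
L_j\,g\,T_{j+1}(v_{j+1}^0)=L_j\,g\,T_{j+1}(v_{j+1}^1)
\]
for all $g\in\Sigma$. This is the vanishing of minors of degree at most $\ell$
in $g$, so it holds for all $g\in G_{2k}$. Hence $L_j$ is invariant under all
conjugates of $y_{j+1}$. By Step~1, it is invariant under $R_{2k}$ for some
simple factor~$R$.

\smallskip\noindent\emph{Step 3: the pigeonhole principle.}
Consider words of length $n$. For each of them, the linear form
$g\mapsto\xi_j(0)\,g\,x_\omega$ is nonzero on $G_{2k}$, by transitivity. So
some $g\in\Sigma$ makes it nonzero for at least $(k!)^n/|\Sigma|$ words. For
these words, form the networks without legs
\[
N_\omega:=\xi_0\,g_1T_1(u_1)\cdots g_jT_j(u_j)\,g\,x_\omega,
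\]
which contain the gadgets $u_i$ themselves. Their size is at most
$c_1kn+O(m)$. Take $n$ to be a large constant multiple of $m$. By
\eqref{eq:k}, there are then more words than fingerprints. So
$\varphi(N_\omega)=\varphi(N_{\omega'})$ for some $\omega\ne\omega'$.

We claim that
\begin{equation}\label{eq:differ}
\xi_j(\varepsilon)\,g\,x_\omega\ \ne\ \xi_j(\varepsilon)\,g\,x_{\omega'}
\end{equation}
for some $\varepsilon$. Otherwise $x_\omega$ and $x_{\omega'}$ agree on
$L_jg$. This space is invariant under the normal subgroup $R_{2k}$. Applying
$(*)$ with $\xi=\xi_j(0)g$ gives $[x_\omega]_R=[x_{\omega'}]_R$, contrary to
Lemma~\ref{l:free}.

\smallskip\noindent\emph{Step 4: the algorithm.}
Call a choice of $j$, $(g_i)$, $(T_i)$, $g$, $\omega$, $\omega'$ and
$\varepsilon$ a \emph{certificate} if
$\varphi(N_\omega)=\varphi(N_{\omega'})$ and \eqref{eq:differ} holds. We have
shown that one exists. The first condition is checked in $\mathsf P^{\CF}$,
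and the second by multiplying matrices of constant size. The algorithm finds
the lexicographically first certificate and outputs its~$\varepsilon$.

Both networks are linear in each of $u_1,\dots,u_j$. If $\varepsilon$ were the
vector of answers, the two sides of \eqref{eq:differ} would be the same
multiple of $z(N_\omega)$ and of $z(N_{\omega'})$. These values are equal, so
$\varepsilon$ is not the vector of answers.
\end{proof}

\section{Complexity of coincidences}\label{s:proof}

\subsection{From excluding to computing}
The first half of the next proof is a version of a theorem of Amir, Beigel and
Gasarch \cite{ABG}. We include the argument because questions come with a
promise.

\begin{lem}\label{l:line}
The line spanned by a given gadget $u\in\cO_4\setminus0$ with four outputs can
be computed in polynomial time, with polynomial advice and an oracle in
$(\Sigma^{\mathrm p}_3)^{\CF}$.
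\end{lem}

\begin{proof}
Apply Proposition~\ref{p:exclude} with $U^{\ot4}$ in place of $U$. Take any
distribution on the questions of size at most $m$, and run the algorithm on
$\ell$ independent samples. Let $p_j$ be the probability that its first $j$
output bits are the correct answers. Then $p_0=1$ and $p_\ell=0$. Let $j$ be
the first index with $p_j<p_{j-1}/4$, so that $p_{j-1}\ge4^{1-\ell}$.

Predict the $j$th answer as follows. If the first $j-1$ output bits are
correct, negate the $j$th bit; otherwise toss a coin. This succeeds with
probability
\[
\tfrac12(1-p_{j-1})+(p_{j-1}-p_j)\ \ge\ \tfrac12+4^{-\ell}.
\]
The index $j$, the other samples, their answers and the coin can be fixed as
advice. By the minimax theorem, some distribution on such advice strings
succeeds with this probability on every question. A majority over
polynomially many suitable strings is then correct on all questions of size at
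most~$m$. So questions can be answered in
$\mathsf P^{\NP^{\CF}}/\mathrm{poly}$.

Call $v\in\cO_4$ a \emph{candidate} if it has entries in $K$, its first
nonzero entry is $1$, and its bit size obeys a polynomial bound large enough
to include the multiple of~$u$. Order each pair of distinct candidates
lexicographically, and let the above procedure choose between them. The
multiple of $u$ wins against every other candidate, so it is the only
candidate that wins all its pairs. A prefix search with a
$(\Sigma^{\mathrm p}_3)^{\CF}$ oracle finds it.
\end{proof}

\begin{lem}\label{l:hard}
Computing the line spanned by a given gadget $u\in\cO_4\setminus0$ with four
outputs is $\SP$-hard.
\end{lem}

\begin{proof}
The group $G_2$ contains the swap of the two wires, which is not a product
since $\dim U\ge2$. By (F2) and (F3), it contains a positive definite
algebraic $P$ that is not a product. Regard $\mathcal G:=\{P,\overline P\}$ as
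a set of signatures of arity four. The grid that joins $P$ and $\overline P$
along corresponding legs is balanced and has full supports. Its cone contains
$P^2$, which is not matched. So $Z_{\mathcal G}$ is $\SP$-hard by
Theorem~\ref{t:zhou}.

Fix gadgets $s,s'\in\cO_1$, a vector and a covector, with $\ip{s'}s\ne0$. The
\emph{amplitude} of a circuit $C$ on $w$ wires is
$\ip{s'^{\ot w}}{C\,s^{\ot w}}$. By Proposition~\ref{p:orbit}(d), there are
algebraic $h_1,h_2,h_3\in G_4$ with
\[
P=h_1s^{\ot4},\qquad\overline P=h_2s^{\ot4},\qquad
1_U\ot1_U=h_3^{\mathsf T}s'^{\ot4}.
\]
A grid over $\mathcal G$ has an even number of edges. Use $h_1$ or $h_2$ for
each vertex, and $h_3$ for each pair of edges. This writes the value of the
grid as the amplitude of a circuit with gates $h_1,h_2,h_3$.

By \eqref{eq:cong}, there is a finite set of gadgets in $G_4$ which are
congruent to $1$ modulo some $\mathfrak p$ and generate a rich semigroup $H$.
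We take $\mathfrak p$ so that $s,s'$ are integral and $\ip{s'}s$ is a unit.
We replace the gates $h_i$ by interpolation, as in \cite[Thm~2.6]{Zhou}.
Suppose $h_i$ occurs $r$ times. By density, $h_i^{\ot r}$ lies in the span of
the $h^{\ot r}$ with $h\in H$. This span consists of symmetric tensors, so
its dimension is polynomial in $r$. It is spanned by words of length at most
its dimension, which can be found by linear algebra. Doing this for
$i=1,2,3$ reduces the problem to circuits in the generators of~$H$.

For such a circuit, let $a_j$ be the amplitude of the first $j$ gates. Then
$a_j\equiv\ip{s'}s^w$ modulo $\mathfrak p$, so $a_j\ne0$. Apply the first
$j-1$ gates to $s^{\ot w}$. Then close with $s'$ all wires except the four on
which the $j$th gate $\gamma_j$ acts. This gives a gadget $u\in\cO_4$ with
\[
a_{j-1}=\ip{s'^{\ot4}}u,\qquad a_j=\ip{s'^{\ot4}}{\gamma_ju}.
\]
The line of $u$ determines $a_j/a_{j-1}$. Multiplying these ratios by
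$a_0=\ip{s'}s^w$ gives the amplitude.
\end{proof}

\subsection{The collapse}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\cF$ does not fail the test, then $Z_\cF\in\FP$ by Theorem~\ref{t:zhou}.
Suppose it fails. By Lemmas~\ref{l:line} and~\ref{l:hard}, $\#\mathrm{SAT}$ is
computable in polynomial time with polynomial advice and an oracle
$O\in(\Sigma^{\mathrm p}_3)^{\CF}$.

We remove the advice as Karp and Lipton do \cite{KL}. Guess it, and check two
conditions for all formulas up to the required length. The output must be
correct on formulas without variables. On any other formula, it must be the
sum of the outputs for the two values of the first variable. By induction,
advice that passes gives correct outputs. Together with Toda's theorem
\cite{Toda}, this gives
\[
\PH\ \subseteq\ \mathsf P^{\SP}\ \subseteq\ (\Sigma^{\mathrm p}_2)^O\
\subseteq\ (\Sigma^{\mathrm p}_5)^{\CF}.
\]
If $\CF\in\Sigma^{\mathrm p}_j$, then $\PH=\Sigma^{\mathrm p}_{j+5}$.
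\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
If a $\SP$-hard function is in $\FP$, then $\PH=\mathsf P$. So (1) follows
from Theorem~\ref{t:main}. For (2), add to the language the equality
signatures of arities one and three. Instances and grids then translate into
each other in polynomial time, with the same values. Part (3) is a case of
(2), by \cite{DG}. Parts (4) and (5) are cases of (1), by \cite{HL} and
\cite{CGW}. In (4), a change of basis turns the disequality on each edge into
ordinary contraction.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{Completeness}
Our conclusion has the same form as that of the main theorem in \cite{CP}. It
is weaker than the $\mathsf{C_=P}$-completeness known for perfect matchings
\cite{Cur}. The coincidences in Proposition~\ref{p:exclude} are shown to
exist, but we cannot find them in polynomial time.

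\begin{question}
Is $\CF$ hard for $\mathsf{coNP}$, or for $\mathsf{C_=P}$, whenever $\cF$
fails the test?
\end{question}

\subsection{Planar graphs and tilings}
Inequality \eqref{eq:k} needs superexponentially many ways to wire a layer.
There are only exponentially many plane grids of a given size. So our argument
does not apply to planar graphs, nor to tilings of lattice regions. It would
be interesting to know whether some fixed set of tiles has a $\SP$-hard
counting problem and an easy coincidence problem.

\subsection{Graph polynomials}
Algebraic weights are what keep the number of fingerprints exponential. With
indeterminate weights, a coincidence is an identity of polynomials, and this
bound is no longer available. We do not know whether Theorem~\ref{t:main}
holds in that setting.

\subsection{Concise functions}
We never learn which numbers are values of $Z_\cF$. Thus the hardness of
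coincidences can be separated from the conjectures in \cite{CP} on complete
and concise functions. We make no progress on those conjectures here.

\end{document}
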